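# Complete one-loop matching for twist-3 quark quasi-distributions: zero modes, quark masses and momentum transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice QCD reaches parton distributions through space-like correlators, which are converted to light-cone correlators by perturbative matching. At twist 3, the one-loop matching has been available only in the forward limit, either for a single-quark target or for massless quarks. We derive it at the operator level for all twist-3 Dirac structures, keeping quark-gluon-quark operators, total derivatives, unequal quark masses and gluon operators. The result holds between arbitrary states, so it applies to generalized parton distributions at any skewness and to meson distribution amplitudes. For $e(x)$ and $h_L(x)$ it reconciles the two existing calculations. It also shows that the quasi-PDF $e_{\rm Q}$ mixes with the gluon PDF through a term with its own zero mode.

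## I. Introduction

The chiral-odd twist-3 parton distribution functions (PDFs) $e(x)$ and $h_L(x)$ probe quark-gluon correlations in the nucleon [1]. They are forward limits of members of a family of sixteen twist-3 generalized parton distributions (GPDs) [2]. The same operators define the two-particle twist-3 distribution amplitudes (DAs) of mesons. All these functions are hard to measure, which makes lattice calculations valuable.

### A. Zero modes and quark-mass terms

The equations of motion (EOM) split $e(x)$ into a term proportional to $\delta(x)$, a three-parton term and a quark-mass term. A similar decomposition of $h_L(x)$ involves the transversity $h_1(x)$ [1,3]. Zero modes $\delta(x)$ appear explicitly for a quark target at one loop [4], and they are tied to discontinuities of twist-3 GPDs [5]. For a quark target both correlators are proportional to the quark mass. A comparison of quark-target and operator results therefore has to keep the mass.

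### B. Matching at twist 3

Quasi-distributions [6] must be matched to their light-cone counterparts. Bhattacharya, Cichy, Constantinou, Metz, Scapellato and Steffens computed one-loop kernels for $g_T$ [7] and for $e$ and $h_L$ [8] on a quark target. They showed that the zero modes do not spoil the cancellation of infrared poles, and they left operator mixing aside. Braun, Ji and Vladimirov then included the three-parton operators, for the axial [9] and the chiral-odd [10] case. Their results are the most complete so far. They hold for forward matrix elements and massless quarks, and contain no purely gluonic operators.

Away from the forward limit, kinematic twist-3 terms are known at tree level [11]. We know of no one-loop result. The lattice study of twist-3 GPDs in Ref. [12] worked at zero skewness and used the forward kernel.

Here we remove these restrictions. The main result, Eq. (32), gives the one-loop matching for all sixteen twist-3 quark GPDs and for the two-particle twist-3 DAs. It has three further consequences:

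1. The kernels of Refs. [8] and [10] belong to one formula, written in two operator bases. We identify the terms that the kernels of Ref. [8] lack.
2. The quasi-PDF $e_{\rm Q}$ mixes with the gluon PDF at first order in the quark mass, while $h_{L,\rm Q}$ has no gluon term at one loop.
3. The forward formula of Ref. [9] needs an extra twist-2 term at nonzero transverse momentum transfer, even at zero skewness.

Like Refs. [9,10], we use the light-ray operator product expansion (OPE) in a background field [13]. We organize it by the Hadamard-DeWitt expansion [14], which is short enough to present in full.

Sec. II fixes the notation, and Sec. III evaluates the diagrams. Sec. IV gives the $\overline{\rm MS}$ matching, its applications and its checks. Sec. V is a summary.

## II. Definitions

Let $z_t=z_0+tz$, with $z$ space-like and $\vec z_\perp=0$. Let $W_{\alpha\beta}$ be the straight Wilson line from $z_\beta$ to $z_\alpha$. We write $\psi(t)=\psi(z_t)$ and $\bar t=1-t$. The quasi-distributions are Fourier transforms of matrix elements of

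$$
Q_\Gamma=\bar\psi(1)\,\Gamma\,W_{10}\,\psi(0),\qquad \Gamma\in\{1,\;B,\;\gamma^j\},\qquad B=i\sigma^{30}=i\sigma^{+-}=\gamma^0\gamma^3, \tag{1}
$$

where $j$ is transverse. The fields $\bar\psi$ and $\psi$ have masses $m'$ and $m$. The other twist-3 structures are $\Gamma\gamma_5$. On open quark lines we use an anticommuting $\gamma_5$, so their results follow from $\psi\to\gamma_5\psi$ and $m\to-m$.

All these matrices are invariant under longitudinal boosts. The large-momentum limit is thus $z^+\to0$ at fixed $z^-$ and fixed external states. The symbol $O(z^2)$ refers to this limit and allows for logarithms. We have

$$
\slashed z\,\Gamma=s\,\Gamma\slashed z,\qquad \slashed zB=-B\slashed z=\slashed z+O(z^2), \tag{2}
$$

with $s=1$ for $\Gamma=1$ and $s=-1$ for $\Gamma=B,\gamma^j$.

We set $D_\mu=\partial_\mu-igA_\mu$, $\mathcal F_{\mu\nu}=[D_\mu,D_\nu]=-igF_{\mu\nu}$ and $G_\mu=\mathcal F_{\mu\nu}z^\nu$. An index $z$ means contraction with $z$, and $\gamma^{\mu\nu}=\frac12[\gamma^\mu,\gamma^\nu]$. With Wilson lines between neighboring fields understood, the light-ray operators are

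$$
\begin{aligned}
O_\Gamma(\alpha,\beta)&=\bar\psi(\alpha)\Gamma\psi(\beta), &
O_g(\alpha,\beta)&=F^a_{z\mu}(\alpha)F^{a\,\mu}{}_{z}(\beta),\\
\mathcal A_\Gamma(\alpha,t,\beta)&=\bar\psi(\alpha)\Gamma\slashed z\slashed G(t)\psi(\beta),\quad &
\bar{\mathcal A}_\Gamma(\alpha,t,\beta)&=\bar\psi(\alpha)\slashed z\slashed G(t)\Gamma\psi(\beta).
\end{aligned} \tag{3}
$$

We abbreviate $S=O_1$, $T=O_B$, $V=O_{\slashed z}$ and $\mathcal G=\bar\psi\,\sigma^{\mu z}gF_{\mu z}\psi$. By Eq. (2),

$$
\mathcal A_1=\bar{\mathcal A}_1=-\mathcal A_B=\bar{\mathcal A}_B=\mathcal G,\qquad O_{\slashed zB}=-O_{B\slashed z}=V. \tag{4}
$$

If the points of the line move by $\delta z_t$, then

$$
\delta O_\Gamma(\alpha,\beta)=\bar\psi(\alpha)\Big[\delta z_\alpha\!\cdot\!\overleftarrow D+\delta z_\beta\!\cdot\! D-\int_\beta^\alpha\! dt\,\delta z_t\!\cdot\! G(t)\Big]\Gamma\psi(\beta), \tag{5}
$$

where $\overleftarrow D$ and $D$ act on the quark fields only. The Dirac equation gives

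$$
\bar\psi\overleftarrow D_\rho\gamma^{z\rho}\psi=\partial_\alpha S-im'V,\qquad
\bar\psi\gamma^{z\rho}D_\rho\psi=-\partial_\beta S-imV. \tag{6}
$$

For a nucleon of momentum $P$, mass $M$ and helicity $\lambda$, let $\zeta=P\cdot z$ and $\hat f(\zeta)=\int dx\,e^{ix\zeta}f(x)$. A subscript 5 denotes $\psi\to\gamma_5\psi$. The forward matrix elements are

$$
\begin{aligned}
\langle S(u,0)\rangle&=2M\hat e(u\zeta), & \langle V(u,0)\rangle&=2\zeta\hat f_1(u\zeta), & \langle\mathcal G\rangle&=4M\zeta^2\hat E,\\
\langle T_5(u,0)\rangle&=2M\lambda\hat h_L(u\zeta),\quad & \langle V_5(u,0)\rangle&=2\lambda\zeta\hat g_1(u\zeta),\quad & \langle\mathcal G_5\rangle&=4M\lambda\zeta^2\hat H,
\end{aligned} \tag{7}
$$

and $\langle O_g(u,0)\rangle=2\zeta^2\int_0^1dy\,y\,g(y)\cos(uy\zeta)$. Discrete symmetries give $\langle S_5\rangle=0$. They also make $\hat E$ even and $\hat H$ odd under $(\alpha,t,\beta)\to(\bar\beta,\bar t,\bar\alpha)$ [10].

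We need the standard EOM relations [1,3,10], which we use only inside $O(\alpha_s)$ terms:

$$
\partial_u\hat e(u\zeta)=i\zeta\frac mM\hat f_1(u\zeta)+\zeta^2\!\int_0^u\!dt\,\hat E(u,t,0), \tag{8}
$$

$$
\partial_u\hat h_L(u\zeta)+\frac2u(\hat h_L-\hat h_1)(u\zeta)=i\zeta\frac mM\hat g_1(u\zeta)+\frac{\zeta^2}u\!\int_0^u\!dt\,(2t-u)\hat H(u,t,0). \tag{9}
$$

Finally, $\langle Q_1\rangle=2M\hat e_{\rm Q}$ and $\langle Q_{B\gamma_5}\rangle=2M\lambda\hat h_{L,\rm Q}$. The quasi-PDFs of Ref. [8] are

$$
f_{\rm Q}(x;P^3)=\int\frac{d\zeta}{2\pi}\,e^{-ix\zeta}\,\hat f_{\rm Q}\big(\zeta,\;z^2=-\zeta^2/P_3^2\big). \tag{10}
$$

## III. One-loop results

We work in $d=4-2\epsilon$ dimensions and in background Feynman gauge, with background fields that obey the EOM. The OPE coefficients are the parts of the diagrams proportional to $(-z^2)^\epsilon$.

The diagrams are the Wilson-line self-energy, two vertex diagrams, the exchange diagram and a closed quark loop. Quark self-energies are scaleless. By dimensional analysis and boost invariance, an operator of collinear twist $\tau$ comes with $(z^2)^{(\tau-3)/2}$, where each power of a mass counts as one unit of twist. Four-quark operators have $\tau\ge4$ and drop out.

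### A. Chains of propagators

We rotate to imaginary time but keep the metric $(+,-,-,-)$. The quark vertex is $g\gamma^\mu t^a$ and the Wilson-line vertex is $igz^\mu t^a\,du$. The quark and gluon propagators are

$$
(m+i\slashed D)(D^2+\Sigma+m^2)^{-1},\qquad -(D^2+2\mathcal F)^{-1}_{\mu\nu},\qquad \Sigma=\tfrac12\gamma^{\mu\nu}\mathcal F_{\mu\nu}. \tag{11}
$$

We call $\Sigma$ and $2\mathcal F$ spin insertions. The basic functions and their properties are

$$
I_k(w)=\frac{\Gamma(1-k-\epsilon)}{(4\pi)^{d/2}}\Big(\frac{-w^2}4\Big)^{k-1+\epsilon},\qquad
\partial_\mu I_k=\tfrac12w_\mu I_{k-1},\qquad w^2I_{k-1}=4(k-1+\epsilon)I_k. \tag{12}
$$

Note that $I_k(z)=O(z^2)$ for $k\ge2$. With $a_s=\alpha_s/4\pi$,

$$
\kappa\equiv g^2I_1(z)=-a_s\Big[\frac1\epsilon+L+O(\epsilon)\Big],\qquad L=\ln\frac{-z^2\mu^2e^{2\gamma_E}}4. \tag{13}
$$

For smooth matrix-valued fields $\phi_i$ and $w=y-y'$, the non-analytic part of a chain of propagators is

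$$
\langle y|D^{-2}\phi_1D^{-2}\cdots\phi_kD^{-2}|y'\rangle
=I_k(w)\!\!\int\limits_{1>t_1>\dots>t_k>0}\!\!\phi_1(y'+t_1w)\cdots\phi_k(y'+t_kw)+\sum_{i\ge1}I_{k+i}(w)\,\varrho_i . \tag{14}
$$

Straight Wilson lines in the appropriate representations join the factors. The remainders $\varrho_i$ are smooth and contain no Dirac matrices beyond those in the $\phi_i$.

To derive Eq. (14), note that Eq. (12) implies

$$
D_y^2(I_lf)=I_{l-1}\,(l+w\cdot D)f+I_l\,D^2f. \tag{15}
$$

Acting on the chain, $D_y^2$ gives $\phi_1(y)$ times a chain with $k-1$ insertions. Comparing the coefficients of each $I_l$ gives equations $(l+w\cdot D)f=h$. For $l\ge1$ the unique regular solution is $f=\int_0^1dt\,t^{l-1}h(y'+tw)$, parallel transported to $y$. For $k=0$ the leading coefficient is the Wilson line, and induction on $k$ yields the ordered integral. The remainders arise only from the last term of Eq. (15), which has no Dirac structure.

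A field strength $X$ inside a one-loop chain has the color factor $t^aXt^a=cX$ on a quark segment and $t^a[X,t^a]=-nX$ on the gluon segment. Here

$$
c=-\frac1{2N_c},\qquad n=\frac{N_c}2,\qquad c+n=C_F .
$$

We write $\chi=c$ on quark segments and $\chi=-n$ on the gluon segment.

### B. Gluon diagrams for a general Dirac structure

#### 1. Wilson-line self-energy

The gluon propagator is contracted with $z^\mu z^\nu$. One spin insertion then vanishes, and all other corrections are $O(z^2)$. Hence

$$
Q^{\rm W}_\Gamma=4\epsilon\kappa C_F\int_0^1du\,\bar u\,u^{2\epsilon-2}\,O_\Gamma(1,0)=-\frac{2\kappa C_F}{1-2\epsilon}\,O_\Gamma(1,0). \tag{16}
$$

#### 2. Vertex diagrams

Let $\nabla_0$ and $\nabla_1$ be covariant derivatives acting on the ends $z_0$ and $z_1$ of a chain. The diagram that connects the Wilson line to $\psi$ is

$$
Q^{\rm V}_\Gamma=g^2\!\int_0^1\!du\,\bar\psi(1)\Gamma W_{1u}t^aW_{u0}(\slashed\nabla_0-im)\,
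\langle z_0|(D^2+\Sigma+m^2)^{-1}\gamma^\mu t^b\psi\,\big[(D^2+2\mathcal F)^{-1}\big]^{ba}_{\mu z}|z_u\rangle .
$$

A term of the chain proportional to $I_2$ survives only if the derivative acts on $I_2$, which produces a factor $\slashed z$. For $\varrho_1$ and for an $m^2$ insertion this gives $\slashed z\slashed z=O(z^2)$. So only the leading term and single spin insertions remain.

Place the quark field at $ub$ and the field strength at $u\tau$. When $z_0$ moves, these points move with weights $\bar b$ and $\bar\tau$. We obtain

$$
Q^{\rm V}_\Gamma=\kappa\!\int_0^1\!du\,u^{2\epsilon}\!\int_0^1\!db\;\bar\psi(1)\Gamma\Big\{C_F\Big[-\frac{2\epsilon}u+\bar b\,\gamma^\rho\slashed zD_\rho-im\slashed z\Big]
+u\!\int_0^1\!d\tau\,\chi\,(1-\bar\tau)\,\slashed z\slashed G(u\tau)\Big\}\psi(ub). \tag{17}
$$

The square bracket collects the derivative of $I_1$, the derivative of the quark field and the mass term. In the factor $1-\bar\tau$, the 1 comes from the spin insertions, using $\slashed z\Sigma\slashed z=2\slashed z\slashed G+O(z^2)$. The term $-\bar\tau$ comes from the Wilson lines of the chain. These run opposite to $z$, so their variation has the opposite sign to that in Eq. (5), and $\slashed G\slashed z=-\slashed z\slashed G$.

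The EOM gives $\gamma^\rho\slashed zD_\rho\psi(ub)=(2u^{-1}\partial_b+im\slashed z)\psi(ub)$. We integrate by parts in $b$ and then integrate over $u$ at fixed field positions. With

$$
\omega(t)=\int_t^1du\,u^{2\epsilon-2}=\frac{t^{2\epsilon-1}-1}{1-2\epsilon},
$$

the result is

$$
\begin{aligned}
Q^{\rm V}_\Gamma={}&\kappa C_F\Big\{2(1-\epsilon)\!\int_0^1\!du\,\omega(u)\big[O_\Gamma(1,u)-O_\Gamma(1,0)\big]-O_\Gamma(1,0)-im\!\int_0^1\!du\,u\,\omega(u)\,O_{\Gamma\slashed z}(1,u)\Big\}\\
&+\kappa\!\int_0^1\!du\Big[c\,\omega(u)\!\int_0^u\!dt\,t-n\!\int_u^1\!dt\,t\,\omega(t)\Big]\mathcal A_\Gamma(1,t,u).
\end{aligned} \tag{18}
$$

The second vertex diagram follows by Hermitian conjugation, which amounts to

$$
O_\Gamma(1,u)\to O_\Gamma(\bar u,0),\qquad m\,O_{\Gamma\slashed z}(1,u)\to m'O_{\slashed z\Gamma}(\bar u,0),\qquad \mathcal A_\Gamma(1,t,u)\to\bar{\mathcal A}_\Gamma(\bar u,\bar t,0). \tag{19}
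$$

#### 3. Exchange diagram

This diagram is a chain of three propagators from $z_1$ to $z_0$. The field $\bar\psi$ sits at $\alpha$, the field $\psi$ sits at $\beta<\alpha$, and the gluon segment lies between them. The numerator is

$$
-g^2\,\bar\psi\,\gamma^\mu(\slashed\nabla_1+im')\,\Gamma\,(\slashed\nabla_0-im)\gamma_\mu\,\psi .
$$

The leading term of Eq. (14) is now proportional to $I_2$. A spin insertion, an $m^2$ insertion or $\varrho_1$ comes with $I_3$, so both derivatives must act on $I_3$. That gives either $I_2$ or $\slashed z\Gamma\slashed z\,I_1$, and both are $O(z^2)$ by Eq. (2). Thus only the leading term contributes.

When the two derivatives act on the fields and Wilson lines of the chain, they give, including color factors,

$$
\mathcal D_1=C_F(\alpha\overleftarrow D+\beta D)+\int_0^1\!dt\,\chi\,t\,G(t),\qquad
\mathcal D_0=C_F(\bar\alpha\overleftarrow D+\bar\beta D)+\int_0^1\!dt\,\chi\,\bar t\,G(t). \tag{20}
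$$

From here on $\chi=-n$ for $\beta<t<\alpha$ and $\chi=c$ otherwise, and $\iint=\int_0^1d\alpha\int_0^\alpha d\beta$.

At least one derivative must act on $I_2$. Using $\partial_\rho I_2=\frac12z_\rho I_1$ and $\partial_\rho\partial_\sigma I_2=(\frac12g_{\rho\sigma}+\epsilon z_\rho z_\sigma/z^2)I_1$, we find

$$
Q^{\rm X}_\Gamma=\frac\kappa2\iint\bar\psi(\alpha)\gamma^\mu\Big\{C_F(\gamma^\rho\Gamma\gamma_\rho+2\epsilon s\Gamma)+(\slashed{\mathcal D}_1+iC_Fm')\Gamma\slashed z-\slashed z\Gamma(\slashed{\mathcal D}_0-iC_Fm)\Big\}\gamma_\mu\psi(\beta). \tag{21}
$$

No total derivative has been dropped. It remains to reduce Eq. (21) for each $\Gamma$.

### C. Results for the scalar operator

For $\Gamma=1$, the identity $\gamma^\mu\slashed a\slashed b\gamma_\mu=d\,a\cdot b-2\epsilon\gamma^{ab}$ gives

$$
Q^{\rm X}_1=\kappa\iint\bar\psi\Big\{2dC_F-\frac d2\,z\cdot(\mathcal D_0-\mathcal D_1)+\epsilon\gamma^{z\rho}(\mathcal D_0+\mathcal D_1)_\rho-i(1-\epsilon)C_F(m'+m)\slashed z\Big\}\psi. \tag{22}
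$$

Equation (6) turns all covariant derivatives into $\partial_\alpha$ and $\partial_\beta$. Define

$$
S_\pm=\int_0^1du\,[S(1,u)\pm S(u,0)],\qquad Z_k=\int_0^1du\,(1-2u)^kS(u,u).
$$

Integration by parts on the triangle gives

$$
\begin{aligned}
\iint(\partial_\alpha-\partial_\beta)S&=S_+-2Z_0,\quad & \iint[(1-2\alpha)\partial_\alpha+(1-2\beta)\partial_\beta]S&=4\iint S-S_+,\\
\iint(\partial_\alpha+\partial_\beta)S&=S_-, & \iint[(1-2\alpha)\partial_\alpha-(1-2\beta)\partial_\beta]S&=-S_--2Z_1 .
\end{aligned} \tag{23}
$$

The first line yields

$$
Q^{\rm X}_1=\kappa\Big\{2C_F(S_+-\epsilon Z_0)+\iint\Big[-iC_F(m'+m)V+\epsilon\!\int_0^1\!dt\,\chi\,\mathcal G\Big]\Big\}. \tag{24}
$$

Omitted arguments are $(\alpha,\beta)$ and $(\alpha,t,\beta)$. The term $Z_0$ comes from the edge $\alpha=\beta$ and contains only the local scalar density. It is a zero mode in operator form.

### D. Results for the tensor operator

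For $\Gamma=B$ we use Eq. (2) and $\gamma^\rho B\gamma_\rho=-2\epsilon B$:

$$
Q^{\rm X}_B=\kappa\iint\bar\psi\Big\{4\epsilon^2C_FB-\frac d2\,z\cdot(\mathcal D_0+\mathcal D_1)+\epsilon\gamma^{z\rho}(\mathcal D_0-\mathcal D_1)_\rho+i(1-\epsilon)C_F(m'-m)\slashed z\Big\}\psi. \tag{25}
$$

Equation (6) and the second line of Eq. (23) give

$$
\begin{aligned}
Q^{\rm X}_B=\kappa\Big\{&-2C_F(S_-+\epsilon Z_1)+\iint\Big[4\epsilon^2C_FT+\epsilon\!\int_0^1\!dt\,\chi\,(1-2t)\,\mathcal G\Big]\\
&+iC_F\iint\big[m'(1-2\epsilon\bar\alpha)-m(1-2\epsilon\beta)\big]V\Big\}.
\end{aligned} \tag{26}
$$

The tensor operator thus mixes with the scalar one. This is invisible for $h_L(x)$, because $\langle S_5\rangle=0$ in the forward limit.

### E. Results for the transverse vector operator

Let $\Gamma=\gamma^j$ and $N=\gamma^j\slashed z$. With $\gamma^\mu\slashed a\slashed b\slashed c\gamma_\mu=-2\slashed c\slashed b\slashed a+2\epsilon\slashed a\slashed b\slashed c$, Eq. (21) becomes

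$$
Q^{\rm X}_{\gamma^j}=\kappa\iint\bar\psi\Big\{2(1-\epsilon)C_F\gamma^j+N(\slashed{\mathcal D}_1+\epsilon\slashed{\mathcal D}_0)+(\slashed{\mathcal D}_0+\epsilon\slashed{\mathcal D}_1)N-i\epsilon C_F(m'-m)N\Big\}\psi .
$$

The two combinations of derivatives have the weights $v(t)=t+\epsilon\bar t$ and $v(\bar t)$. In the first we write

$$
v(\alpha)\overleftarrow D+v(\beta)D=v(\alpha)(\overleftarrow D+D)-(1-\epsilon)(\alpha-\beta)D
$$

and use the EOM for the last term. The second is treated symmetrically. By Eq. (5), $\overleftarrow D+D$ produces

$$
U=\partial_\rho O_{N\gamma^\rho}+\int_\beta^\alpha\!dt\,\mathcal A_{\gamma^j},\qquad
\bar U=\partial_\rho O_{\gamma^\rho N}+\int_\beta^\alpha\!dt\,\bar{\mathcal A}_{\gamma^j}, \tag{27}
$$

where $\partial_\rho$ translates the whole operator. Therefore

$$
\begin{aligned}
Q^{\rm X}_{\gamma^j}=\kappa\iint\Big\{&C_F\big[2(1-\epsilon)O_{\gamma^j}+v(\alpha)U+v(\bar\beta)\bar U-i(m'-m)\,v(\alpha-\beta)\,O_N\big]\\
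&+\int_0^1\!dt\,\chi\,\big[v(t)\mathcal A_{\gamma^j}+v(\bar t)\bar{\mathcal A}_{\gamma^j}\big]\Big\}.
\end{aligned} \tag{28}
$$

### F. Closed quark loop

For equal flavors, the two fields in Eq. (1) can be contracted with each other:

$$
Q^{\rm L}_\Gamma=-{\rm Tr}\big[\Gamma W_{10}(m+i\slashed\nabla_0)(I_0W_{01}+I_1\mathcal K+I_2\mathcal K'+\dots)\big].
$$

We drop multiples of the unit operator. Applying the variation rule twice to a Wilson line from $y'$ to $y$ gives

$$
D_y^2W=-\int_0^1dt\,t^2D^\mu\mathcal F_{\mu w}(t)+2\int_0^1dt\int_0^tdt'\,t\,t'\,\mathcal F_{\mu w}(t)\mathcal F^\mu{}_w(t').
$$

Solving $(1+w\cdot D)\mathcal K=-(D^2+\Sigma)W$ with $y=z_0$ and $y'=z_1$ reproduces the known coefficient [13]

$$
\mathcal K=-\int_0^1dt\,\big[\Sigma(t)+t\bar t\,D^\mu G_\mu(t)\big]-2\iint\bar\alpha\beta\,G_\mu(\beta)G^\mu(\alpha). \tag{29}
$$

The color trace of $W_{10}\mathcal K$ keeps only the last term, which is a multiple of the unit Dirac matrix. For the chiral-odd structures this gives, with $T_F=1/2$,

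$$
Q^{\rm L}_1=8\kappa T_F\,m\iint\bar\alpha\beta\,O_g(\alpha,\beta),\qquad Q^{\rm L}_{\gamma_5}=Q^{\rm L}_B=Q^{\rm L}_{B\gamma_5}=0. \tag{30}
$$

In the chiral-even loop we define the axial structures by $\gamma^1\gamma_5=-i\gamma^2B$ and $\gamma^2\gamma_5=i\gamma^1B$. It then suffices to consider $\Gamma_\pm=\frac12\gamma^j(1\pm B)$, for which $\Gamma_+\slashed z$ and $\slashed z\Gamma_-$ are $O(z^2)$.

The two factors of the quark propagator in Eq. (11) commute, so the derivative may act at either end. We choose $z_0$ for $\Gamma_+$ and $z_1$ for $\Gamma_-$, which removes $\mathcal K'$. The terms more singular than $I_1$ vanish by the color trace or by ${\rm tr}[\Gamma_\pm\slashed z]=0$. Hence

$$
Q^{\rm L}_{\Gamma_+}=-iI_1{\rm Tr}\big[W_{10}\Gamma_+\gamma^\rho\,\nabla_{0\rho}\mathcal K\big],\qquad
Q^{\rm L}_{\Gamma_-}=iI_1{\rm Tr}\big[W_{10}\gamma^\rho\Gamma_-\nabla_{1\rho}\mathcal K\big]. \tag{31}
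$$

The derivatives act on the fields, the Wilson lines and the explicit vectors $z$ in Eq. (29). They generate two- and three-gluon operators. Through the EOM for $D^\mu G_\mu$ they also generate flavor-singlet quark-gluon-quark operators.

## IV. One-loop matching coefficients in $\overline{\rm MS}$

### A. Operator relation

Renormalizing $Q_\Gamma$ and the light-ray operators in the $\overline{\rm MS}$ scheme at the scale $\mu$ removes the poles in $\epsilon$. Adding the diagrams of Sec. III gives our main result:

$$
\boxed{\;Q_\Gamma=O_\Gamma(1,0)+a_s\big[\mathbb K\,O_\Gamma+R_\Gamma+\bar R_\Gamma+X_\Gamma+Y_\Gamma\big]+O(a_s^2)+O(z^2).\;} \tag{32}
$$

With $q(u)=\bar u(L+2)+2\ln u$, the terms common to all $\Gamma$ are

$$
\mathbb K\,O=4C_F(L+1)\,O(1,0)-2C_F\!\int_0^1\!du\,\frac{\bar u(L+1)+2\ln u}u\big[O(1,u)+O(\bar u,0)-2O(1,0)\big], \tag{33}
$$

$$
R_\Gamma=\int_0^1\!du\,\Big\{iC_F\,m\,q(u)\,O_{\Gamma\slashed z}(1,u)+\Big[n\!\int_u^1\!dt\,q(t)-c\,\frac{q(u)}u\!\int_0^u\!dt\,t\Big]\mathcal A_\Gamma(1,t,u)\Big\}. \tag{34}
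$$

The term $\bar R_\Gamma$ follows from Eq. (34) by Eq. (19). With $\ell(t)=tL+\bar t$, the exchange terms are

$$
X_1=2C_F(Z_0-LS_+)+\iint\Big[iC_FL(m'+m)V-\int_0^1\!dt\,\chi\,\mathcal G\Big], \tag{35}
$$

$$
X_B=2C_F(Z_1+LS_-)+\iint\Big[iC_F\big(m'(2\bar\alpha-L)-m(2\beta-L)\big)V-\int_0^1\!dt\,\chi\,(1-2t)\,\mathcal G\Big], \tag{36}
$$

$$
\begin{aligned}
X_{\gamma^j}=-\iint\Big\{&C_F\big[2(L-1)O_{\gamma^j}+\ell(\alpha)U+\ell(\bar\beta)\bar U-i(m'-m)\,\ell(\alpha-\beta)\,O_N\big]\\
&+\int_0^1\!dt\,\chi\,\big[\ell(t)\mathcal A_{\gamma^j}+\ell(\bar t)\bar{\mathcal A}_{\gamma^j}\big]\Big\}.
\end{aligned} \tag{37}
$$

The loop term $a_sY_\Gamma$ is present only for equal flavors. It is given by Eqs. (30) and (31) with $\kappa\to-a_sL$ and $I_1\to-L/16\pi^2$.

To pass to momentum space, insert the Fourier representations of the matrix elements and apply Eq. (10):

$$
e^{iy\zeta}\to\delta(x-y),\qquad -L\,e^{iy\zeta}\to\Omega''(x-y),\qquad i\zeta\to-\partial_x,\qquad
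\Omega(x)=|x|\Big(\ln\frac{2|x|P^3}\mu-1\Big). \tag{38}
$$

Here $\Omega''(x)=[1/|x|]_++\delta(x)\ln(4P_3^2/\mu^2)$, with the subtraction at $x=0$ made on $|x|<1$ (compare Ref. [15]).

### B. Matching for $e(x)$ and $h_L(x)$

We take forward matrix elements and integrate over the common shift of the fields. The symmetries of $\hat E$ and $\hat H$ make the two vertex terms equal. They do the same for the two regions of $X_\Gamma$ in which $t$ lies outside $[\beta,\alpha]$. We find

$$
\begin{aligned}
\hat e_{\rm Q}=\hat e+a_s\Big\{&\mathbb K\hat e+2C_F\hat e(0)-4C_FL\!\int_0^1\!du\,\hat e(u\zeta)+2\zeta^2\mathbb W_e+2iC_F\zeta\frac mM\!\int_0^1\!du\,r_e(u)\hat f_1(u\zeta)\\
&-\frac43T_F\frac mM\,L\,\zeta^2\!\int_0^1\!du\,\bar u^3\!\int_0^1\!dy\,y\,g(y)\cos(uy\zeta)\Big\},
\end{aligned} \tag{39}
$$

$$
\hat h_{L,\rm Q}=\hat h_L+a_s\Big\{\mathbb K\hat h_L+2\zeta^2\mathbb W_h+2iC_F\zeta\frac mM\!\int_0^1\!du\,r_h(u)\hat g_1(u\zeta)\Big\}. \tag{40}
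$$

Here $\mathbb K\hat f$ is Eq. (33) with $O(\alpha,\beta)\to\hat f((\alpha-\beta)\zeta)$, and

$$
\begin{aligned}
r_e(u)&=L+2u+2\ln\bar u,\qquad r_h(u)=(2u-1)L+1+u^2+2\ln\bar u,\\
\mathbb W_e&=\int_0^1\!du\,\Big\{N_c\!\int_0^u\!dt\Big[q(\bar t)+\frac{\bar u}2\Big]+\frac1{N_c}\!\int_u^1\!dt\,\bar t\,\Big[\frac{q(\bar u)}{\bar u}+1\Big]\Big\}\hat E(u,t,0),\\
\mathbb W_h&=\int_0^1\!du\,\Big\{N_c\!\int_0^u\!dt\Big[q(\bar t)+\frac{\bar u}2(u-2t)\Big]+\frac1{N_c}\!\int_u^1\!dt\,\bar t\,\Big[\frac{q(\bar u)}{\bar u}-t\Big]\Big\}\hat H(u,t,0).
\end{aligned} \tag{41}
$$

**Gluon term.** After two integrations by parts in $u$, the last term of Eq. (39) becomes

$$
e_{\rm Q}(x)\Big|_g=\frac{\alpha_sT_F}\pi\frac mM\int_0^1\frac{dy}y\,g(y)\Big[\Omega''(x)-\frac{\Omega(x+y)+\Omega(x-y)-2\Omega(x)}{y^2}\Big]. \tag{42}
$$

The first term contains a gluon-induced $\delta(x)$. Taken alone, its coefficient $\int dy\,g(y)/y$ diverges for a realistic gluon PDF. The full bracket is $O(y^2)$ as a distribution in $x$, so the sum is finite. The zero mode therefore cannot be omitted.

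**Relation to the quark-target kernels.** We now eliminate $\hat f_1$ and $\hat g_1$ with Eqs. (8) and (9), and use

$$
\int_0^1du\,r\,\partial_uf=r(0)[f(1)-f(0)]-\int_0^1du\,r'(u)[f(u)-f(1)].
$$

Equations (39) and (40) take the equivalent form

$$
\begin{aligned}
\hat e_{\rm Q}={}&\hat e+2a_sC_F\!\int_0^1\!du\,K_e(u)\,\hat e(u\zeta)+2a_s\zeta^2\Big[\mathbb W_e-C_F\!\int_0^1\!du\,r_e\!\int_0^u\!dt\,\hat E(u,t,0)\Big]+\hat e_{\rm Q}\big|_g,\\
\hat h_{L,\rm Q}={}&\hat h_L+2a_sC_F\!\int_0^1\!du\,\Big[K_h(u)\,\hat h_L(u\zeta)+\frac{2r_h}u(\hat h_L-\hat h_1)(u\zeta)\Big]\\
&+2a_s\zeta^2\Big[\mathbb W_h-C_F\!\int_0^1\!du\,\frac{r_h}u\!\int_0^u\!dt\,(2t-u)\hat H(u,t,0)\Big],
\end{aligned} \tag{43}
$$

with

$$
\begin{aligned}
K_e&=(1-L)\,\delta(u)-\Big[\frac{2L+4\ln\bar u}{\bar u}\Big]_++(L+2)\,\delta(\bar u),\\
K_h&=-(1-L)\,\delta(u)-\Big[\frac{2L+4\ln\bar u}{\bar u}-2\bar u\Big]_++(L+3)\,\delta(\bar u).
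\end{aligned} \tag{44}
$$

The plus prescription here subtracts at $u=1$, and both delta functions have unit weight on $[0,1]$.

For a quark target of momentum $p^3$, only the $K$ terms survive at this order. We apply Eq. (38) with $x\to\xi$ and $P^3\to p^3$, and work in units of $\alpha_sC_F/2\pi$. The $\delta(u)$ terms become $\pm[\Omega''(\xi)+\delta(\xi)]$. For $\xi\ne1$, the rest of $K_e$ becomes

$$
-\frac1{|1-\xi|}+\frac2{1-\xi}\times
\begin{cases}
\ln\dfrac{\xi}{\xi-1} & \xi>1,\\[2mm]
\ln\dfrac{4\xi(1-\xi)p_3^2}{\mu^2} & 0<\xi<1,\\[2mm]
\ln\dfrac{\xi-1}{\xi} & \xi<0,
\end{cases} \tag{45}
$$

and $K_h$ has an additional $2(1-\xi)$ for $0<\xi<1$. These are the singular and canonical kernels of Ref. [8].

One constant differs. In the plus-distribution convention of Ref. [8], the limit $\zeta\to0$ of Eq. (44) fixes the coefficient of $\delta(1-\xi)$ to be $\ln(\mu^2/4p_3^2)+2$ for $e$ and $\ln(\mu^2/4p_3^2)+3$ for $h_L$. Both exceed the values given there by 2. The difference equals the effect of the factor $1/(1-2\epsilon)$ in Eq. (16). The first two checks in Sec. IV D confirm our values.

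Equation (43) also shows what a quark target cannot detect. For $e$ these are the three-parton and gluon terms. For $h_L$ there is, besides the three-parton term, a two-parton term in $h_L-h_1$. It remains even if $\hat H$ is neglected.

### C. Nonzero momentum transfer

**Zero modes.** Let $P$ be the average hadron momentum and $\Delta$ the momentum transfer. Define the skewness $\eta$ by $\Delta\cdot z=-2\eta\zeta$, and center the operator at the origin. Then $\langle S(u,u)\rangle=e^{i\eta(1-2u)\zeta}\langle\bar\psi\psi\rangle$, so in momentum space

$$
\langle Z_k\rangle\to\Big(\frac x\eta\Big)^k\,\frac{\theta(|\eta|-|x|)}{2|\eta|}\,\langle\bar\psi\psi\rangle,\qquad k=0,1. \tag{46}
$$

The finite term $\delta(\xi)$ in the kernel of Ref. [8] for $e$ thus spreads over the region $|x|<|\eta|$, with the scalar form factor as its coefficient. This is the counterpart, for the matching, of the behavior of twist-3 GPDs found in Ref. [5].

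**Zero skewness.** For $\eta=0$, translations along $z$ act trivially, but $\partial_\rho\to i\Delta_\rho$ in Eq. (27) does not vanish. Equation (37) then adds to the forward operator formula the term

$$
\frac i2\,a_sC_F\int_0^1du\,\bar u\,\big[(1+u)L+\bar u\big]\,\big\langle\bar\psi(u)\,\slashed z\,[\gamma^j,\slashed\Delta_\perp]\,\psi(0)\big\rangle . \tag{47}
$$

Since $\slashed z\gamma^{jk}\propto\epsilon^{jk}\slashed z\gamma_5$, the vector quasi-GPDs receive a contribution from the twist-2 axial GPDs. Likewise, the axial quasi-GPDs studied in Ref. [12] receive one from the twist-2 unpolarized GPDs.

**Pion DAs.** Write the vacuum-to-pion matrix elements of $S_5$ and $T_5$ as a common constant times $\int_0^1dx\,e^{-i\zeta(x\alpha+\bar x\beta)}\phi_{S,T}(x)$. For massless quarks and vanishing three-particle DA, $\phi_S=1$ and $\phi_T=1-2x$ [16]. We need the following images in $x$ space:

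- The integrals $\int du\,S_5(u,0)$ and $\int du\,S_5(1,u)$ give $-\ln x$ and $-\ln\bar x$.
- The bracket in Eq. (33), integrated with $\bar u/u$, gives $2+\ln(x\bar x)$ for $S_5$ and $2\phi_T-\ln(\bar x/x)$ for $T_5$.
- The same bracket, integrated with $(\ln u)/u$, gives $\phi\,[\frac12\ln^2(x/\bar x)-\frac{\pi^2}6]$ in both cases.

All terms with $L$ cancel. With $p(x)=1+\pi^2/3-\ln^2(x/\bar x)$, the quasi-DAs are

$$
\phi_{S,\rm Q}=1+2a_sC_F\big[p(x)-\ln(x\bar x)\big],\qquad
\phi_{T,\rm Q}=(1-2x)+2a_sC_F\Big[(1-2x)\,p(x)+\ln\frac{\bar x}x\Big]. \tag{48}
$$

### D. Checks

1. *Local limit.* At $\zeta=0$, Eq. (39) gives the factor $1+6C_Fa_s$. This is the known coefficient of $\bar\psi\psi$ in the static heavy-light correlator [17], which is defined by the same Wilson-line operator.

2. *Forward chiral-odd limit.* Equation (33) reduces to the transversity kernel, Eq. (4.14) of Ref. [10]. For $m=0$ we can rewrite the $N_c$ part of $2\zeta^2\mathbb W_h$ with Eq. (9) and $\int_0^udt\,\hat H=0$. In terms of the twist-3 part $\hat h_L^{\rm tw3}$ it equals
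$$
N_c\Big[(L+2)\,\hat h_L^{\rm tw3}(\zeta)+(L+1)\!\int_0^1\!du\,\hat h_L^{\rm tw3}(u\zeta)+4\zeta^2\!\int_0^1\!du\!\int_0^u\!dt\,\ln\bar t\;\hat H(u,t,0)\Big],
$$
in agreement with Sec. 4.1 of that paper.

3. *Forward chiral-even limit.* Drop the masses and total derivatives in Eq. (28), and integrate over the common shift. In units of $\kappa$, the weight of $\mathcal A(1,\beta,\alpha)$ is $n(1-\epsilon)\alpha\bar\beta+\frac c2\alpha(2-\alpha+\epsilon\alpha)$ for $\beta>\alpha$, and $\frac c2\beta[\beta+\epsilon(2-\beta)]$ for $\beta<\alpha$. The weight of $\mathcal A(\bar\alpha,\bar\beta,0)$ for $\beta<\alpha$ is $\frac c2\beta(2-\beta+\epsilon\beta)$. Together with Eqs. (16) and (18), this reproduces Eqs. (4.19) and (4.20) of Ref. [9] for all $\epsilon$. In that notation $\mathbb T_-=-\mathcal A$ and $\mathbb T_+=\bar{\mathcal A}$.

4. *Off-forward two-parton terms.* The operators $Q_\Gamma$ and $\bar\psi\gamma_5\psi$ have the same one-loop anomalous dimension. So $L$ must cancel for every $x$ in Eq. (48), and it does. For $\phi_{T,\rm Q}$ this requires the mixing term $S_-$.

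5. *Off-forward three-parton terms.* Take the three-particle pion DA $\propto x_1x_2x_g^2$. It induces $\phi_S\propto P_2(2x-1)$, normalized by $S_5\to\frac14(\alpha-\beta)^2\mathcal G_5$ at small separation [16]. The logarithmic part of each three-parton integral in Eq. (34) gives a density $\propto\zeta^2x^3\bar x^2$, and its mirror image gives $\zeta^2x^2\bar x^3$. Their sum is again proportional to $P_2$. The total coefficient of $a_sL$ is
$$
6C_F+\tfrac43n-\tfrac23c=3C_F+\big(\tfrac73C_F+N_c\big).
$$
The two terms on the right are the known anomalous dimensions of $Q_\Gamma$ and of the coupling $f_{3\pi}$ [16].

6. *Gluon term.* By Eq. (29), the quark loop for $\mathcal G(1,t,0)$ is $4\kappa T_Fm\int_0^1dt'\,O_g(t,t')$. The poles of the loops must obey Eq. (8). At order $\zeta^k$, with $k$ even, Eq. (30) then requires the moment $\langle x^{k-1}\rangle$ of $f_1$ to mix with that of $g$ with the coefficient
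$$
4\kappa T_F\Big[\frac1k-\frac2{(k+1)(k+2)}\Big]=4\kappa T_F\,\frac{k^2+k+2}{k(k+1)(k+2)}.
$$
This is the moment of the gluon-to-quark splitting function, with the correct normalization.

## V. Summary

We have derived the one-loop matching of the straight-Wilson-line quark bilinear for every twist-3 Dirac structure. Equation (32) is an operator relation that includes three-parton operators, total derivatives, quark masses and gluon operators. It extends the forward, massless results of Refs. [9,10] to GPDs at any skewness and to DAs.

For $e(x)$ and $h_L(x)$, the kernels of Ref. [8], including their zero modes and after a shift of one constant, are the coefficients of $e$ and $h_L$ in a basis without mass operators. Equation (43) supplies all remaining terms.

The calculation relies on the light-ray OPE and neglects $O(\alpha_s^2)$ and $O(z^2)$ terms, including those of order $m^2z^2$. The chiral-even loop terms are given as operators in Eq. (31), and we have not projected them onto a particular parametrization of gluon GPDs. As in the forward case, a lattice extraction of the two-parton functions at this order needs input for the three-parton correlators.

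## References

[1] R. L. Jaffe and X. Ji, Nucl. Phys. B **375**, 527 (1992).

[2] S. Meissner, A. Metz and M. Schlegel, JHEP **08** (2009) 056.

[3] Y. Koike and N. Nishiyama, Phys. Rev. D **55**, 3068 (1997); A. V. Belitsky and D. Müller, Nucl. Phys. B **503**, 279 (1997).

[4] M. Burkardt and Y. Koike, Nucl. Phys. B **632**, 311 (2002).

[5] F. Aslan and M. Burkardt, Phys. Rev. D **101**, 016010 (2020).

[6] X. Ji, Phys. Rev. Lett. **110**, 262002 (2013).

[7] S. Bhattacharya, K. Cichy, M. Constantinou, A. Metz, A. Scapellato and F. Steffens, Phys. Rev. D **102**, 034005 (2020).

[8] S. Bhattacharya, K. Cichy, M. Constantinou, A. Metz, A. Scapellato and F. Steffens, arXiv:2006.12347.

[9] V. M. Braun, Y. Ji and A. Vladimirov, JHEP **05** (2021) 086, arXiv:2103.12105.

[10] V. M. Braun, Y. Ji and A. Vladimirov, JHEP **10** (2021) 087, arXiv:2108.03065.

[11] V. M. Braun, JHEP **10** (2023) 134; V. M. Braun and H.-Y. Jiang, arXiv:2606.09732.

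[12] S. Bhattacharya, K. Cichy, M. Constantinou, J. Dodson, A. Metz, A. Scapellato and F. Steffens, arXiv:2306.05533.

[13] I. I. Balitsky and V. M. Braun, Nucl. Phys. B **311**, 541 (1989).

[14] B. S. DeWitt, *Dynamical Theory of Groups and Fields* (Gordon and Breach, 1965).

[15] T. Izubuchi, X. Ji, L. Jin, I. W. Stewart and Y. Zhao, Phys. Rev. D **98**, 056004 (2018).

[16] V. M. Braun and I. E. Filyanov, Z. Phys. C **48**, 239 (1990).

[17] D. J. Broadhurst and A. G. Grozin, Phys. Lett. B **274**, 421 (1992); K. G. Chetyrkin and A. G. Grozin, arXiv:2111.14571.
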